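\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A remainder term in the divergence inequality\\ for log concave functions
\footnote{Keywords: divergence, entropy, volume product, affine surface area.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the $f$-divergence inequality of Caglar and Werner for log concave functions on $\R^n$ by a remainder of order $\min(\delta,\delta^2)/n$, where $\delta$ is the deficit in the functional Blaschke Santal\'o inequality. This order is optimal up to a logarithmic factor, so the dependence on the dimension cannot be removed. We also determine the growth of $f$ that such a remainder requires. For centered convex bodies no growth condition is needed.
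\end{abstract}

\section{Introduction}

Many affine inequalities for convex bodies become entropy inequalities when bodies are replaced by log concave functions. Let $\varphi=e^{-\psi}$ be integrable, with $\psi:\R^n\to\R$ convex, and let $\varphi^\circ=e^{-\psi^*}$, where $\psi^*$ is the Legendre transform. The functional Blaschke Santal\'o inequality \cite{AKM} says that
$$\delta(\varphi)=\ln\frac{(2\pi)^n}{\int\varphi\,\int\varphi^\circ}$$
is nonnegative if $\varphi$ or $\varphi^\circ$ has its barycenter at $0$. The affine isoperimetric inequality becomes a reverse log Sobolev inequality \cite{AKSW,CFGLSW}. Caglar and Werner \cite[Theorem 1]{CW} strengthened the latter. For $\psi\in C^2$ and convex $f:(0,\infty)\to\R$ they proved that
\begin{equation}\label{CW}
D_f(\varphi):=\int e^{-\psi}f\big(e^{2\psi-\ip{x}{\nabla\psi}}\det\nabla^2\psi\big)\,dx\ \ge\ f(r)\int\varphi,
\qquad r=\frac{\int\varphi^\circ}{\int\varphi}.
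\end{equation}
With
$$q=\frac{\varphi}{\int\varphi},\qquad p=\frac{e^{-\psi^*(\nabla\psi)}\det\nabla^2\psi}{\int\varphi^\circ},$$
the left hand side is $\int\varphi\cdot\int f(rp/q)\,q$.

Equality in (\ref{CW}) leads to a Monge-Amp\`ere equation, whose solutions were shown to be quadratic, under different hypotheses, by Ding and Xin \cite{DX} and by Caglar, Kolesnikov and Werner \cite{CKW}. The paper \cite{CKW} also adds a Pinsker remainder, a multiple of $(\int|p-q|)^2$. The stability results in \cite{CW2} concern the weaker inequality that results from combining (\ref{CW}) with $\delta(\varphi)\ge0$. For convex bodies, Ivaki \cite{Iv} proved stability under a pointwise pinching of $p/q$, in the plane and locally in higher dimensions.

Here we show that (\ref{CW}) can be improved in terms of the same two integrals $\int\varphi$ and $\int\varphi^\circ$. Let $\mu$ and $\nu$ be the probability measures proportional to $\varphi$ and $\varphi^\circ$, and let $\gamma_\mu$ be the Gaussian with the barycenter and covariance of $\mu$. Put
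$$\Delta(\varphi)=\delta(\varphi)_++D_{KL}(\mu\|\gamma_\mu),\qquad
\omega(\varphi)=\frac1n\min\big(\Delta(\varphi),\Delta(\varphi)^2\big).$$
Let $\kappa_f(r)$ be the largest $\kappa\ge0$ such that
\begin{equation}\label{kappa}
f_r(t):=f(rt)-f(r)-rf'_+(r)(t-1)\ \ge\ \kappa\,(t-1-\ln t)\qquad\text{for all }t>0.
\end{equation}
If $f''(r)>0$, then $\kappa_f(r)>0$ exactly when
\begin{equation}\label{growth}
\liminf_{t\to0}\frac{f(t)}{\ln(1/t)}>0.
\end{equation}

\begin{theo}\label{main}
There is a universal constant $c>0$ such that, for every convex $f:(0,\infty)\to\R$ and every integrable $\varphi=e^{-\psi}$ with $\psi\in C^2(\R^n)$ convex,
$$D_f(\varphi)\ \ge\ \big[f(r)+c\,\kappa_f(r)\,\omega(\varphi)\big]\int\varphi .$$
\end{theo}

No centering is assumed. For concave $f$ one applies the theorem to $-f$. The choice $f(t)=-\ln t$ concerns the relative entropy
\begin{equation}\label{D}
D(\varphi):=\int q\ln\frac qp=\ln r+n-2\int\psi\,d\mu-\int\ln\det\nabla^2\psi\,d\mu ,
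\end{equation}
and here smoothness is not needed either.

\begin{cor}\label{KL}
Let $\varphi=e^{-\psi}$ be integrable, with $\psi:\R^n\to\R$ convex. Then $D(\varphi)\ge c\,\omega(\varphi)$. If $\int\varphi=1$, this reads
$$\int\varphi\ln\det\nabla^2\psi\ \le\ 2\int\varphi\ln\varphi+\ln\Big(e^n\int\varphi^\circ\Big)-c\,\omega(\varphi).$$
\end{cor}

In particular we get a reverse Santal\'o inequality which, unlike the one of Bourgain and Milman \cite{BM}, is an equality at the maximizers of the volume product:
$$\Big(\int\varphi\int\varphi^\circ\Big)^{1/n}\ge2\pi\exp\Big(-C\,D(\varphi)-C\sqrt{D(\varphi)/n}\Big).$$
Both results come from an estimate by the Hellinger distance $h$. Let
$$h^2=2-2\int\sqrt{pq},\qquad F=n-\int\psi\,d\mu-\int\psi^*d\nu .$$

\begin{theo}\label{hell}
Let $\varphi$ be as in Corollary \ref{KL}, and let $\varphi$ or $\varphi^\circ$ have its barycenter at $0$. Then
$$\Delta(\varphi)\le C\big(F_++nh^2+\sqrt n\,h\big).$$
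\end{theo}

One would most like to have $D(\varphi)\ge c\,\delta(\varphi)$, and a remainder for every strictly convex $f$. Both statements are false.

\begin{theo}\label{sharp}
(i) For every $n$ and $0<\delta_0\le cn$ there is an even convex $\psi\in C^2(\R^n)$ with
$$\delta(\varphi)\ge\delta_0\qquad\text{and}\qquad D(\varphi)\le C\,\frac{\min(\delta_0,\delta_0^2)}{n}\,\ln^3\frac n{\delta_0}.$$
(ii) Let $f$ be convex and suppose that (\ref{growth}) fails. For every $n$ and $r>0$ there are convex $\psi_j\in C^2(\R^n)$ with $\int\varphi_j^\circ/\int\varphi_j=r$, $\delta(\varphi_j)\ge c$ and $D_f(\varphi_j)/\int\varphi_j\to f(r)$.
\end{theo}

Taking $\delta_0=cn$ shows that the factor $1/n$ in Theorem \ref{main} is optimal. Part (ii) with $f(t)=|t-1|$ shows that Corollary \ref{KL} does not follow from the Pinsker remainder. We do not close the logarithmic gap in (i). The functions in (ii) are not centered, and we do not determine the best remainder for centered functions when (\ref{growth}) fails.

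Section \ref{S2} contains two lemmas on log concave measures, and Section \ref{S3} the proofs of the inequalities. They use the recent solution of the Kannan-Lov\'asz-Simonovits (KLS) conjecture \cite{BKL}. Section \ref{S4} treats special functions $f$ and $\varphi$. In Section \ref{S5} we obtain a remainder for centered convex bodies without condition (\ref{growth}), and we finish the proof of Theorem \ref{sharp}.

Throughout, $c,C$ are positive universal constants that may change from line to line. Hessians are taken in the sense of Alexandrov. By \cite{Mc}, the image of $p\,dx$ under $\nabla\psi$ is at most $\nu$, and it equals $\nu$ if $\psi\in C^2$.

\section{Distance to the Gaussian for log concave measures.}\label{S2}

\subsection{Background.}

For a matrix, $|\cdot|$ is the Hilbert Schmidt norm. We write $S$ for the Shannon entropy, $S_0=\frac12\ln(2\pi e)$, and $\Sigma_\mu$ for the covariance matrix of $\mu$. The vector $G$ is standard Gaussian and independent of $X\sim\mu$.

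We call $\psi$, and also $\mu$, {\em regular} if $\psi$ is smooth, all its derivatives grow at most polynomially, and $aI\le\nabla^2\psi\le a^{-1}I$ for some $a>0$. Then $\psi^*$ is regular too, and integration by parts gives
\begin{equation}\label{ibp}
\int x\,p=0,\qquad \int\ip{x}{\nabla\psi}\,q=\int\ip{x}{\nabla\psi}\,p=n .
\end{equation}
We use three known results.

\smallskip\noindent
1. The KLS theorem, as proved by Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL} from a criterion of Song and Zhang. There is a universal $C_0\ge1$ such that, for every log concave $\mu$ with $\Sigma_\mu=I$ and every locally Lipschitz $u$,
\begin{equation}\label{KLS}
\Var_\mu u\le C_0\int|\nabla u|^2d\mu .
\end{equation}
2. The concentration of information \cite{FMW}. For every log concave probability measure $\mu\propto e^{-\psi}$ and $s<1$, with $\bar\psi=\int\psi\,d\mu$,
\begin{equation}\label{FMW}
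\ln\int e^{s(\psi-\bar\psi)}d\mu\le n\big(-s-\ln(1-s)\big).
\end{equation}
In particular $\Var_\mu\psi\le n$ and $\psi\ge\bar\psi-n$. We write $\bar\psi^*=\int\psi^*d\nu$.

\smallskip\noindent
3. The tangent form of Pr\'ekopa's theorem \cite[Theorem 8]{CK}. If $\psi$ is regular and $u$ is continuous and superlinear, then
\begin{equation}\label{prek}
\ln\int e^{-u^*}\le\ln\int\varphi^\circ+\int(u-\psi)\,p .
\end{equation}
(For nonconvex $u$, apply it to $u^{**}\le u$.) By (\ref{ibp}), $\int\psi\,p=n-\bar\psi^*$.

\subsection{The Stein discrepancy.}

Let $\mu$ be regular, with barycenter $m$ and $\Sigma_\mu=I$, and let $H=\nabla^2\psi$. The equations $\ip{\nabla\psi}{\nabla v_i}-\tr\nabla^2v_i=x_i-m_i$ have smooth solutions whose derivatives grow polynomially \cite[Section 2]{BKL}. The matrix $\tau$ with columns $\nabla v_i$ is the Stein kernel of \cite{CFP}. It satisfies
\begin{equation}\label{stein}
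\E[(X-m)u(X)]=\E[\tau^T\nabla u(X)],\qquad\text{hence}\quad\E\tau=I.
\end{equation}
Put $\sigma^2=\sigma(\mu)^2=\E|\tau-I|^2$. For general covariance, $\sigma(\mu)$ is defined after a linear normalization. Bochner's identity $n=\sum_i\E|\nabla^2v_i|^2+\E\tr(\tau^TH\tau)$ and (\ref{KLS}) give
\begin{equation}\label{boch}
\E\tr(\tau^TH\tau)\le n-\sigma^2/C_0 .
\end{equation}
Let $e^{-\psi_t}$ be the density of $X_t=X+\sqrt t\,G$. The function $\psi_t$ is strongly convex, and
\begin{equation}\label{score}
\begin{split}
\nabla\psi_t(X_t)&=\E[\nabla\psi(X)|X_t]=t^{-1/2}\,\E[G|X_t],\\
\nabla^2\psi_t(X_t)&=t^{-1}I-t^{-2}\Cov(X|X_t).
\end{split}
\end{equation}
Put $M_t=(1+t)\nabla^2\psi_t(X_t)$ and $J(t)=\E\tr M_t-n$. For $t\ge1$ we have $0<M_t\le2I$. The inequality in the next lemma is due to Ledoux, Nourdin and Peccati \cite{LNP}.

\begin{lem}\label{heat}
For $t>0$,
$$0\le(1+t)J(t)=\int_t^\infty\E|M_u-I|^2du\le\frac{\sigma^2}t .$$
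Hence every interval $[t_0,2t_0]$ contains a $t$ with $\E|M_t-I|^2\le\sigma^2/t_0^2$.
\end{lem}

\begin{proof}
By (\ref{stein}) and integration by parts in $G$, $\E[X-m|X_t]=t^{-1/2}\E[\tau^TG|X_t]$. With (\ref{score}),
$$X_t-m-(1+t)\nabla\psi_t(X_t)=t^{-1/2}\,\E[(\tau-I)^TG|X_t].$$
The second moment of the left side is $(1+t)J(t)$, and that of the right side is at most $\sigma^2/t$. The Fisher information $\E\tr\nabla^2\psi_t(X_t)$ has derivative $-\E|\nabla^2\psi_t(X_t)|^2$. So $(1+t)J(t)$ has derivative $-\E|M_t-I|^2$.
\end{proof}

\begin{lem}\label{couple}
Let $\mu,\nu$ be regular, with barycenters $m,m'$. There is a coupling $(X,Y)$ of $\mu$ and $\nu$ with
$$\E\ip{X-m}{Y-m'}\ge n+\tfrac12\ln\det(\Sigma_\mu\Sigma_\nu)-C\big(\sigma(\mu)^2+\sigma(\nu)^2\big).$$
\end{lem}

\begin{proof}
Suppose first that $\mu$ is isotropic. We use Eldan's stochastic localization \cite{El}, in the form of \cite{KLe}. Let $a_s$ and $A_s$ be the barycenter and covariance of $\mu_s\propto e^{\ip{\theta_s}{x}-s|x|^2/2}\mu$, where $d\theta_s=a_sds+dW_s$, $\theta_0=0$, and $W$ is a Brownian motion. Then $\int_0^\infty A_sdW_s$ has law $\mu$, $A_s$ has the law of $\Cov(X|X_{1/s})$, and
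$$dA_s=\int(x-a_s)^{\otimes2}\ip{x-a_s}{dW_s}\,d\mu_s(x)-A_s^2\,ds .$$
Let $B_s=(1+s)A_s$. By regularity, $B_s$ and $B_s^{-1}$ are bounded. We claim that
\begin{equation}\label{logdet}
\int_0^\infty\frac{l(s)}{(1+s)^2}\,ds\le C\sigma^2,\qquad l(s)=-\E\ln\det B_s .
\end{equation}
By (\ref{score}), $M_{1/s}-I$ has the law of $s(I-B_s)$. With $e(s)=\E|B_s-I|^2$, Lemma \ref{heat} gives $\E\tr B_s\le n$ and $\int_0^se\le s\sigma^2$. Therefore
\begin{equation}\label{es}
\int_0^\infty\frac{e(s)}{(1+s)^2}\,ds\le\sigma^2 .
\end{equation}
Let $b_i$ be the eigenvalues of $B_s$. Let $T_{ijk}$ be the third moments of $A_s^{-1/2}(x-a_s)$ under $\mu_s$, in an eigenbasis. Applying (\ref{KLS}) to quadratic forms gives $\sum_{j,k}T_{ijk}^2\le4C_0$ for every $i$. For $\epsilon\in\{0,1\}$, It\^o's formula gives
$$(1+s)\frac d{ds}\E\ln\det(\epsilon I+B_s)=\E\sum_i\frac{b_i(1-b_i)}{\epsilon+b_i}-\frac12\E N_\epsilon,\qquad
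N_\epsilon=\sum_{i,j,k}\frac{b_ib_jb_k\,T_{ijk}^2}{(\epsilon+b_i)(\epsilon+b_j)} .$$
The terms of $N_0$ with $b_i,b_j\ge\frac12$ add up to at most $9N_1$. Those with $b_k>2$ add up to at most $4C_0\sum_{b_k>2}b_k$, and the others to at most $16C_0\,\#\{i:b_i<\frac12\}$. Thus $N_0\le9N_1+C|B_s-I|^2$.

Let $u(s)=\E[\tr(B_s-I)-2\ln\det\frac{I+B_s}2]$, so that $0\le u\le e$. Since $(1+s)\frac d{ds}\E\tr B_s=\E\tr(B_s-B_s^2)$,
$$(1+s)u'=\E N_1-\E\sum_i\frac{b_i(1-b_i)^2}{1+b_i}\ge\E N_1-e,\qquad(1+s)\,l'\le\tfrac12\E N_0 .$$
Hence $l(s)\le Ce(s)+C\int_0^s\frac{e(v)}{1+v}dv$, and (\ref{logdet}) follows from (\ref{es}).

In the general case, run the process for the isotropic images of $\mu$ and $\nu$, marking the second with a tilde. Drive the second by $d\tilde W_s=O_sdW_s$, where $O_s$ is the orthogonal matrix for which $\Lambda_s=B_s\Sigma_\mu^{1/2}\Sigma_\nu^{1/2}\tilde B_sO_s$ is symmetric and positive definite. As $O_s$ is a smooth function of $(s,\theta_s,\tilde\theta_s)$, the joint equation has a solution, and $\tilde W$ is a Brownian motion. Put $X=m+\Sigma_\mu^{1/2}\int A_sdW_s$ and $Y=m'+\Sigma_\nu^{1/2}\int\tilde A_sd\tilde W_s$. Then
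$$\E\ip{X-m}{Y-m'}=\int_0^\infty\frac{\E\tr\Lambda_s}{(1+s)^2}\,ds\ge\int_0^\infty\frac{n+\E\ln\det\Lambda_s}{(1+s)^2}\,ds,$$
and we apply (\ref{logdet}) to both measures.
\end{proof}

\section{The remainder term for log concave functions.}\label{S3}

The starting point is to compare the Brascamp-Lieb inequality $\int\tr H^{-1}q\ge\tr\Sigma_\mu$ with the identity $\int\tr H^{-1}p=\int|x|^2p$. This mechanism appears in the work of Nakamura and Tsuji \cite{NT} and, for bodies, of Ivaki and Milman \cite{IM}. That a Poincar\'e inequality improves the Brascamp-Lieb inequality was shown by Cordero-Erausquin \cite{CE}. The difficulty is that $h$ does not control integrals of $H^{-1}$ or of $|x|^2$ against $p-q$, so both have to be truncated.

Until the proof of Theorem \ref{hell}, $\psi$ is regular, and $m,m'$ are the barycenters of $\mu,\nu$. Put $\eta=\sqrt p-\sqrt q$, so that $\int\eta^2=h^2\le2$, and
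$$\cE=|F|+nh^2+\sqrt n\,h,\qquad\xi=\psi-\bar\psi+n\ge0,\qquad\xi^*=\psi^*(\nabla\psi)-\bar\psi^*+n\ge0 .$$
We only use $\int\eta^2\le h^2$, so if $h=0$ we may argue with $h>0$ and let $h\to0$. The numbers $h,F,\delta$ do not change under linear changes of variable, or when $\psi$ and $\psi^*$ are exchanged.

Since $p-q=2\sqrt q\,\eta+\eta^2$, a function $u$ with $\bar u=\int uq$ satisfies
\begin{equation}\label{basic}
\Big|\int u\,(p-q)-\int(u-\bar u)\,\eta^2\Big|\le2h\sqrt{\Var_\mu u}.
\end{equation}
By (\ref{ibp}), $\int\psi(p-q)=F$. Taking $u=\psi$, and then exchanging $\psi$ and $\psi^*$, we get
\begin{equation}\label{xi}
0\le\int\xi\,\eta^2,\ \int\xi^*\eta^2\ \le\ F+nh^2+2\sqrt n\,h\le2\cE .
\end{equation}
In particular $\cE\le3(F_++nh^2+\sqrt n\,h)$.

For $\lambda\ge1$, call a random vector $V$ {\em $\lambda$-admissible} if $\Cov V\le4C_0I$ and $\E u(V/\lambda)\le\E u(\nabla\psi(X))$ for all convex $u$. Then $\E V=0$.

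\begin{lem}\label{pair}
Let $\Sigma_\mu=I$ and $\lambda\ge1$. There are continuous superlinear functions $g,k\ge0$ with $g(x)+k(v)\ge\ip xv$ for all $x,v$, such that
$$\int g\,p\le\frac n2+C\lambda\cE,\qquad\E k(V)\le\frac12\E|V|^2+C\lambda\cE$$
for every $\lambda$-admissible $V$.
\end{lem}

\begin{proof}
We first show that $|m|\le C\cE$. For fixed $x$, the relative entropy of $(x+X)/2$ with respect to $\mu$ is at most $\xi(x)/2+n$, by convexity of $\psi$. For unit vectors $\theta$ we have $\E e^{c\ip\theta{X-m}}\le2$, as $\mu$ is log concave. The variational formula for relative entropy then gives $|x-m|\le C(\xi(x)+n)$. Now take $u=\ip\theta{x-m}$ in (\ref{basic}). By (\ref{ibp}) and (\ref{xi}), $|m|\le2h+C\int(\xi+n)\eta^2\le C\cE$.

Let $\ell=\sqrt n/h$ and
\begin{align*}
g(x)&=\min\big\{\tfrac12|x-m|^2,\ \lambda(\xi(x)+|F|+\ell)\big\},\\
k(v)&=\tfrac12|v|^2+|\ip mv|+\lambda\big(\psi^*(v/\lambda)-\bar\psi^*-\ell\big)_+ .
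\end{align*}
Young's inequality and $\bar\psi+\bar\psi^*=n-F$ give $g(x)+k(v)\ge\ip xv$. We have $\int gq\le n/2$. The variance of a minimum is at most the sum of the variances, so $\Var_\mu g\le(C_0+\lambda^2)n$. By (\ref{xi}), $\int g\eta^2\le C\lambda\cE$. Thus (\ref{basic}) gives the first bound.

For the second, $\E|\ip mV|\le C|m|\le C\cE$. Also, by admissibility, $q\le2p+2\eta^2$ and $(z-\ell)_+\le z^2/4\ell$,
$$\E\big(\psi^*(V/\lambda)-\bar\psi^*-\ell\big)_+\le\int(\xi^*-n-\ell)_+\,q\le\frac{\Var_\nu\psi^*}{2\ell}+2\int\xi^*\eta^2\le C\cE .\qedhere$$
\end{proof}

\begin{prop}\label{steinbound}
For regular $\psi$ we have $\sigma(\mu)^2\le C\cE$.
\end{prop}

\begin{proof}
Assume that $\Sigma_\mu=I$. Fix universal constants $t_0\ge1$ and $s\in(0,1)$ with
\begin{equation}\label{const}
\frac3{t_0}+\frac{C_0}{2t_0^2}+\frac{6s}{1-s}\le\frac1{2C_0}.
\end{equation}
Choose $t\in[t_0,2t_0]$ by Lemma \ref{heat} and put
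$$V(x)=(1+t)\,\E\nabla\psi_t(x+\sqrt t\,G),\qquad M=\nabla V .$$
Then $M(X)=\E[M_t|X]$. So $0<M\le2I$, $\E\tr M\ge n$ and $\E|M-I|^2\le\sigma^2/t_0^2$. By (\ref{score}), Jensen's inequality and (\ref{KLS}), $V=V(X)$ is $(1+t)$-admissible. Integration by parts gives $\E\ip V{X-m}=n-tJ(t)\le n$. Applying (\ref{KLS}) to $V-(X-m)$, we obtain
\begin{equation}\label{V2}
\E|V|^2\le n+\E|V-(X-m)|^2\le n+C_0\sigma^2/t_0^2 .
\end{equation}

Next we bound a Jacobian from below. For $\rho>0$,
$$\frac1s\ln(1-s+s\rho)\ge\frac{\rho-1}{1-s+s\rho}=\max_{a\in\R}\Big[2a-\frac{a^2}\rho-1-\frac s{1-s}(a-1)^2\Big].$$
Let $N=M^{1/2}$. Apply this to the eigenvalues $\rho$ of $NH^{-1}N$, taking for $a$ the diagonal entries of $N\tau$ in an eigenbasis. The off-diagonal entries only decrease the right side below, so
\begin{equation}\label{R}
\frac1s\ln\det\big((1-s)I+sH^{-1}M\big)\ge R:=2\tr(N\tau)-\tr(\tau^TH\tau)-n-\frac s{1-s}|N\tau-I|^2 .
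\end{equation}
Dropping the second term of $R$ and maximizing over $N\tau$ shows that $R\le n/s$. Moreover $|N-I|\le|M-I|$, $|N\tau-I|\le\sqrt2|\tau-I|+|N-I|$, and
$$2\tr(N\tau)-2n=2\tr(\tau-I)+\tr(M-I)-|N-I|^2+2\tr\big((N-I)(\tau-I)\big).$$
Together with (\ref{boch}), this gives
\begin{equation}\label{ER}
\int R\,q\ge\Big(\frac1{C_0}-\frac3{t_0}-\frac{6s}{1-s}\Big)\sigma^2 .
\end{equation}

Take $g,k$ from Lemma \ref{pair} with $\lambda=1+t$, and let $u=(1-s)\psi+sg$. Then $u^*((1-s)y+sv)\le(1-s)\psi^*(y)+sk(v)$. The map $(1-s)\nabla\psi+sV$ is the gradient of a strongly convex function. We use it to change variables in $\int e^{-u^*}$. By (\ref{R}) and (\ref{prek}),
$$\int e^{sU}p\le1,\qquad U=\xi^*-\int g\,p-k(V)+R .$$
Let $\mathcal G=\{q\le4p\}$. On $\mathcal G$ we have $q\ln(q/p)\le4\sqrt q\,|\eta|$, and off $\mathcal G$ we have $q\le4\eta^2$. From $e^{sU}p\ge q\,(1+sU-\ln(q/p))$ we get
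$$s\int_{\mathcal G}Uq\le\int_{\mathcal G^c}q+\int_{\mathcal G}q\ln\frac qp\le4h^2+4h .$$
Since $U\le\xi^*+n/s$, (\ref{xi}) gives $\int_{\mathcal G^c}Uq\le C\cE$. Hence $\int Uq\le C\cE$.

On the other hand $\int\xi^*q=n+F$. So Lemma \ref{pair}, (\ref{const}), (\ref{V2}) and (\ref{ER}) give $\int Uq\ge\sigma^2/(2C_0)-C\cE$.
\end{proof}

\begin{prop}\label{entbound}
For regular $\psi$ we have $S(\nu)+\frac12\ln\det\Sigma_\mu\ge nS_0-C\cE$.
\end{prop}

\begin{proof}
Both sides are linearly invariant, so let $\Sigma_\mu=I$. For $j\ge1$ choose $t_j\in[2^j,2^{j+1}]$ by Lemma \ref{heat} and put
$$V_j(z)=\frac{1+t_j}{\sqrt{t_j}}\,\E\nabla\psi_{t_j}(X+\sqrt{t_j}\,z),\qquad V=\sum_{j\ge1}2^{-j}V_j .$$
We evaluate these maps at $G$. Then $\nabla V_j=\E[M_{t_j}|G]$, so
$$0<\nabla V_j\le2I,\qquad\E|\nabla V_j-I|^2\le4^{-j}\sigma^2,\qquad n\le\E\tr\nabla V_j\le n+\sigma^2 .$$
By (\ref{score}) and the Gaussian Poincar\'e inequality, $V$ is $\lambda$-admissible with $\lambda=\sum2^{-j}(1+t_j)/\sqrt{t_j}\le7$, and $\E|V|^2\le\E|\nabla V|^2\le n+3\sigma^2$.

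Let $n_j$ be the number of eigenvalues of $\nabla V$ below $2^{-j-1}$. As $\nabla V\ge2^{-j}\nabla V_j$, we have $n_j\le4|\nabla V_j-I|^2$. Therefore
$$\E\ln\det\nabla V\ge\E\Big[\tr(\nabla V-I)-C|\nabla V-I|^2-\sum_{j\ge1}n_j\Big]\ge-C\sigma^2 .$$
The map $V$ is injective, so $S(V)\ge nS_0-C\sigma^2$. Take $g,k$ from Lemma \ref{pair}. By (\ref{prek}) with $u=g$,
$$S(V)-\E k(V)\le\ln\int e^{-k}\le\ln\int e^{-g^*}\le S(\nu)-n+\int g\,p .$$
Lemma \ref{pair} and Proposition \ref{steinbound} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hell}]
Let first $\psi$ be regular, with arbitrary barycenters, and put $\Theta=\frac12\ln\det(\Sigma_\mu\Sigma_\nu)$. Propositions \ref{steinbound} and \ref{entbound} apply to both $\psi$ and $\psi^*$. Since $S(\mu)+S(\nu)=2nS_0-\delta-F$, Proposition \ref{entbound} gives
$$\delta\le\Theta+C\cE,\qquad D_{KL}(\mu\|\gamma_\mu)=nS_0+\tfrac12\ln\det\Sigma_\mu-S(\mu)\le\Theta+C\cE .$$
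Every coupling of $\mu$ and $\nu$ has $\E\ip XY\le\bar\psi+\bar\psi^*=n-F$. So Lemma \ref{couple} and Proposition \ref{steinbound} give $\Theta\le C\cE-\ip m{m'}$. Altogether,
\begin{equation}\label{reg}
\Delta(\varphi)\le C\big(F_++nh^2+\sqrt n\,h\big)+2|\ip m{m'}| .
\end{equation}

For general $\psi$, take the infimal convolution of $\psi$ with $j|x|$, mollify at scale $1/j$, and add $|x|^2/j$. This gives regular $\psi_j$ such that $\psi_j\to\psi$ locally uniformly, and the gradients and Hessians converge almost everywhere. Then $\psi_j^*\to\psi^*$ off the boundary of the domain of $\psi^*$. Log concave functions that converge almost everywhere to one with finite positive integral are eventually dominated by a common exponential. Hence the integrals, moments and entropies of $\varphi_j$ and $\varphi_j^\circ$ converge, and so do $\Delta$, $F$, $m$ and $m'$. By Fatou's lemma, $\limsup h_j\le h$. So (\ref{reg}) holds for $\psi$, and $\ip m{m'}=0$ by assumption.
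\end{proof}

\begin{proof}[Proof of Corollary \ref{KL} and Theorem \ref{main}]
When $\varphi$ is translated, the only term of (\ref{D}) that changes is $\ln r$. The translation that minimizes $\int\varphi^\circ$ therefore does not increase $D=D(\varphi)$ and does not decrease $\Delta(\varphi)$. After this translation $\varphi^\circ$ has its barycenter at $0$, so Theorem \ref{hell} applies.

From $\ln(q/p)\ge2-2\sqrt{p/q}$ we get $h^2\le D$. As $\psi$ is finite, $\int\ip x{\nabla\psi}q=n$, so $F=\int(\psi^*(\nabla\psi)-\bar\psi^*)\,q$. By Jensen's inequality and (\ref{FMW}), for $0<s\le\frac12$,
$$sF\le D+\ln\int e^{s(\psi^*-\bar\psi^*)}d\nu\le D+ns^2 .$$
Hence $F\le4D+2\sqrt{nD}$, and $\Delta(\varphi)\le C(nD+\sqrt{nD})$. This is Corollary \ref{KL}.

If $\psi\in C^2$, then $\int p=1$. We put $t=p/q$ in (\ref{kappa}) and integrate against $q$. This gives $D_f(\varphi)/\int\varphi\ge f(r)+\kappa_f(r)D(\varphi)$, and Theorem \ref{main} follows.
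\end{proof}

\section{Applications to special functions.}\label{S4}

For $f(t)=t^\lambda$, $D_f(\varphi)$ is the $L_\lambda$-affine surface area $as_\lambda(\varphi)$ of \cite{CFGLSW}. For $\lambda<0$, Jensen's inequality and Corollary \ref{KL} give
$$as_\lambda(\varphi)\ge\Big(\int\varphi\Big)^{1-\lambda}\Big(\int\varphi^\circ\Big)^\lambda e^{c|\lambda|\omega(\varphi)}.$$

We turn to special functions $\varphi$. They are built from solutions of
\begin{equation}\label{ode}
\phi''=e^{x\phi'-2\phi}
\end{equation}
on a half line. The graphs of $\phi'$ are self-similar solutions of the curvature flow in the Minkowski plane, and such curves were classified by Halldorsson \cite{Ha}. We derive the properties that we need.

\begin{lem}\label{odelem}
For small $a>0$, equation (\ref{ode}) has a solution on a half line $(x_-,\infty)$, $x_->-\infty$, with $\phi(-a)=\phi'(-a)=0$ and $\phi'(x)\to-\infty$ as $x\to x_-$. Its integral $\Phi=\int e^{-\phi}$ satisfies
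$$c\le\Phi\le\sqrt{2\pi}-\frac{c\,a}{\ln(1/a)} .$$
\end{lem}

\begin{proof}
Let $b=a^2/4$. For $s\in\R$ define $w(s)>0$ by $we^w=be^{s^2}$, and $\theta(s)$ by $\theta'=-2\sqrt w/(1+w)$, $\theta(-a/2)=0$. Put
$$x=(s-\sqrt w)e^{-\theta/2},\qquad y=(s+\sqrt w)e^{\theta/2},\qquad\phi=(xy-\theta)/2 .$$
From $w'=2sw/(1+w)$ we get
$$\frac{dx}{ds}=\frac{e^{-\theta/2}}{1+w},\qquad\frac{dy}{ds}=\frac{e^{\theta/2}}{1+w},\qquad\frac{d\phi}{ds}=y\,\frac{dx}{ds}.$$
So, as a function of $x$, $\phi'=y$ and $\phi''=e^\theta$, which is (\ref{ode}). At $s=-a/2$ we have $w=b$, $x=-a$ and $y=\phi=0$.

As $s\to\pm\infty$, $w=s^2+O(\ln|s|)$, $\theta=\mp2\ln|s|+O(1)$ and $xy=\ln(w/b)\to\infty$. Thus for $s\to\infty$, $y$ is bounded and $x\to\infty$. For $s\to-\infty$, $x$ is bounded and $y\to-\infty$.

We have $e^{-\phi}dx=e^{(w-s^2)/2}(1+w)^{-1}ds$, and $w\le1$ for $|s|\le1$. Hence $\Phi\ge c$. Let
$$\Gamma(s)=e^{-s^2/2}(e^{w/2}-1)=\sqrt{b/w}\,(1-e^{-w/2}).$$
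Then $\Gamma'(s)=se^{-s^2/2}\big(1-\frac{e^{w/2}}{1+w}\big)$, which is nonnegative on $[0,1]$. So
$$\sqrt{2\pi}-\Phi=2\int_0^\infty\frac{\Gamma'(s)}s\,ds\ge-2\Gamma(1)+2\int_1^\infty\frac{\Gamma(s)}{s^2}\,ds .$$
Here $\Gamma(1)=O(a^2)$. Let $\rho=\sqrt{\ln(1/b)}$. On $[2\rho,3\rho]$ we have $1\le w\le8\rho^2$, so $\Gamma\ge ca/\rho$. The last integral is thus at least $ca/\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (i) for $\delta_0\le\ln(en)$]
On $\R$, the function $\psi(x)=\phi(|x|-a)$ is even, convex and $C^2$. It satisfies $\psi''\le1$ and $e^{2\psi-x\psi'}\psi''=e^{-a|\psi'|}$. Integrating over $s\ge-a/2$ gives $Z:=\int\varphi=\Phi+a+O(a^3)$. Since $\int|\psi'|\varphi=2$ and $\int\psi'^2\varphi=\int\psi''\varphi\le Z$,
$$\int\varphi^\circ=\int e^{-a|\psi'|}\varphi\le Z-2a+a^2Z/2 .$$
Therefore $\int\varphi\int\varphi^\circ\le\Phi^2+O(a^2)$, and
$$\delta(\varphi)\ge\frac{c\,a}{\ln(1/a)},\qquad D(\varphi)=\ln r+\frac{2a}Z\le\frac{a^2}2 .$$
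For $\sum_{i=1}^n\psi(x_i)$ both quantities are multiplied by $n$. The choice $a=C\frac{\delta_0}n\ln\frac n{\delta_0}$ gives $\delta\ge\delta_0$ and $D\le C\frac{\delta_0^2}n\ln^2\frac n{\delta_0}$. This suffices, since $\max(1,\delta_0)\le C\ln(n/\delta_0)$ in the present range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Gaussian factors change neither $p/q$ nor $\delta$, and adding a constant to $\psi$ adjusts $r$ without changing them. So it is enough to find functions on $\R$ with $\delta\ge c$ and $\int f_r(p/q)\,q\to0$.

Fix a small $a$. For large $L$ let $\phi'(x_L)=-L$, and define $\ell>L$ by $\ell(\ell-L)=\phi''(x_L)$. Let $\psi=\phi$ on $[x_L,\infty)$, and continue it to the left by
$$\psi'(x)=-\ell+(\ell-L)e^{\ell(x-x_L)}.$$
Then $\psi$ is convex and $C^2$, and $\int_{-\infty}^{x_L}\varphi\le e/\ell$. The function $u=\ln\psi''+2\psi-x\psi'$ vanishes on $[x_L,\infty)$. To the left, $u'=(\ell-L)e^{\ell(x-x_L)}(1+\ell|x|)$. As $x_L$ is bounded, $-C\ell\le u\le0$.

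As $L\to\infty$, both $Z=\int\varphi$ and $Z^\circ=\int\varphi^\circ=\int e^u\varphi$ tend to $\Phi$. So $\delta\to\ln(2\pi/\Phi^2)>0$. Since $p/q=e^uZ/Z^\circ$ and $f_r$ is convex and nonnegative,
$$\int f_r(p/q)\,q\le f_r(Z/Z^\circ)+\frac{C'}\ell f_r(e^{-C\ell}).$$
The number $\ell$ takes all large values. As (\ref{growth}) fails, the right side tends to $0$ along a sequence.
\end{proof}

\section{Application to convex bodies.}\label{S5}

Let $K$ be a convex body with $0$ in its interior, and $\psi=\|\cdot\|_K^2/2$. Then $\bar\psi=\bar\psi^*=n/2$, so $F=0$. Moreover $r=|K^\circ|/|K|$, and $\delta(\varphi)$ equals
$$\delta(K)=\ln\frac{|B_2^n|^2}{|K||K^\circ|}.$$
By \cite[Section 5]{CW}, the $f$-divergence of the cone measures of $K^\circ$ and $K$ is $D_f(P_K,Q_K)=n|K|\int f(rp/q)\,q$. Werner \cite{We} showed that it is at least $n|K|f(r)$.

Define $\tilde\kappa_f(r)$ as in (\ref{kappa}), with $(\sqrt t-1)^2$ in place of $t-1-\ln t$. This constant is positive whenever $f''(r)>0$.

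\begin{cor}\label{bodies}
Let $K$ be of class $C^2_+$, with its centroid or its Santal\'o point at $0$. Let $\omega(K)=\min(\delta(K),\delta(K)^2)/n$. For every convex $f$,
$$D_f(P_K,Q_K)\ge n|K|\,\big[f(r)+c\,\tilde\kappa_f(r)\,\omega(K)\big].$$
For $\alpha>0$ and $\lambda=\alpha/(n+\alpha)$, the $L_\alpha$-affine surface area satisfies
$$as_\alpha(K)\le n|K|^{1-\lambda}|K^\circ|^\lambda\,e^{-c\min(\lambda,1-\lambda)\,\omega(K)} .$$
\end{cor}

\begin{proof}
Theorem \ref{hell} gives $h^2\ge c\,\omega(K)$. The first claim follows as in the proof of Theorem \ref{main}. The second concerns $f(t)=t^\lambda$, and by H\"older's inequality $\int p^\lambda q^{1-\lambda}\le(1-h^2/2)^{2\min(\lambda,1-\lambda)}$.
\end{proof}

The remaining examples for Theorem \ref{sharp} (i) are bodies that solve an obstacle problem. The next lemma bounds their deficit from below.

\begin{lem}\label{cube}
Let $n\ge2$ and let $L\subset[-1,1]^n$ be an unconditional convex body. For all $R\ge1$,
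$$\frac1n\ln|L|\le S_0-\ln R+C\Big(\frac{\delta(L)+\ln n}n\cdot\frac{e^{R^2/2}}R\Big)^{1/2}.$$
\end{lem}

\begin{proof}
We start on the line, with the Gaussian density $\gamma$. Let $X,Y$ be the increasing maps that send $\gamma$ to two even log concave densities, with $|Y|\le1$, and evaluate them at $G$. Put
$$d=\ln(2\pi)+\E XY-S(X)-S(Y)=\E XY-1-\E\ln X'-\E\ln Y'.$$
Define the even function $w$ by $\gamma(z)e^{w(z)}=\int_z^\infty Y\gamma$. Then $Y=(z-w')e^w$ and $Y'e^{-w}=1-w''+zw'-w'^2$. Since $Y$ increases, $0\le z-w'(z)\le z+1$ for $z\ge0$, which justifies integrating by parts. We have $\E XY=\E X'e^w\ge1+\E\ln X'+\E w$, and so
$$d\ge\E w-\E\ln Y'\ge1-\E Y'e^{-w}=\E w'^2\ge0 .$$
In particular $S(Y)-S_0=\E\ln Y'\le\E w$. From $Y\le1$ we get $w(R)\le-\ln R$. By the Cauchy-Schwarz inequality, $|\E w-w(0)|^2\le Cd$ and $|w(R)-w(0)|^2\le d\int_0^R\gamma^{-1}$. Hence
\begin{equation}\label{oned}
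S(Y)\le S_0-\ln R+C\big(d\,e^{R^2/2}/R\big)^{1/2}.
\end{equation}

Now let $X$ and $Y$ be uniform on $nL^\circ$ and $L$. Couple them by the Knothe maps from one Gaussian vector. The conditional laws of $X_i$ and $Y_i$, given the earlier coordinates, are even and log concave. Let $d_i$ be their value of $d$. Since $\ip XY\le n$, the chain rule for entropy and Stirling's formula give
$$\sum_i\E d_i\le n\ln(2\pi e)-\ln(|nL^\circ||L|)\le\delta(L)+C\ln n .$$
It remains to average (\ref{oned}) and use the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (i) for $\ln(en)\le\delta_0\le cn$]
Here $n$ is large. For $0<\beta\le1$, let $L$ maximize $\beta\ln|L|-\delta(L)$ among unconditional convex bodies in $[-1,1]^n$. A maximizer exists by Blaschke's selection theorem, because $\delta\ge0$ keeps the volumes of a maximizing sequence away from $0$. Let $K=L^\circ$ and $\psi=h_L^2/2$, where $h_L$ is the support function.

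We first bound $D(\varphi)$. Let $g\ge0$ be continuous and unconditional on $S^{n-1}$, and for $t>0$ let $L_t\subset L$ be the Wulff shape of $h_Le^{-tg}$. By Alexandrov's variational lemma \cite{Sc}, $\frac d{dt}|L_t|=-\int g\,h_L\,dS_L$ at $t=0$, where $S_L$ is the surface area measure. Also $|L_t^\circ|\ge\frac1n\int h_L^{-n}e^{ntg}$. By maximality,
$$\frac1{|K|}\int_{S^{n-1}}g\,h_L^{-n}\le\frac{1+\beta}{|L|}\int_{S^{n-1}}g\,h_L\,dS_L .$$
By symmetry this holds for all continuous $g\ge0$. The absolutely continuous part of $S_L$ has density $h_L^{-n-1}\det\nabla^2\psi$. So $\det\nabla^2\psi\ge r/(1+\beta)$ almost everywhere, and (\ref{D}) gives
\begin{equation}\label{Dbeta}
D(\varphi)\le\ln(1+\beta)<\beta .
\end{equation}

Next we bound $\delta(L)$. With large constants $C_1,C_2$, define $\rho\ge2$, $\eps$ and $\beta$ by
$$\eps=e^{-\rho^2/2},\qquad n\eps\rho^{-3}=C_1\delta_0,\qquad\beta=C_2\rho^3\eps .$$
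For small $c$ this is possible, with $\beta\le1$. Note that $\rho^2\le2\ln(n/\delta_0)$ and $n\rho\eps\ge\ln n$.

We compare $L$ with $L'=[-1,1]^n\cap\frac{\sqrt n}\rho B_2^n$. Let $\zeta$ be a standard Gaussian vector conditioned on $[-\rho,\rho]^n$. Its coordinates have variance $v\in[1-C\rho\eps,1]$. By the Berry-Esseen theorem, the event $nv-C\le|\zeta|^2\le nv$ has probability at least $c/\sqrt n$. On this event $\zeta\in\rho L'$, and the density of $\zeta$ is at most $C(2\pi)^{-n/2}(1-\eps)^{-n}e^{-nv/2}$. Therefore
$$\ln|L'|\ge n(S_0-\ln\rho)-Cn\rho\eps,\qquad\delta(L')\le\ln\frac{|\frac{\sqrt n}\rho B_2^n|}{|L'|}\le Cn\rho\eps .$$
By maximality and $\delta(L)\ge0$, if $C_2$ is large,
$$\frac1n\ln|L|\ge S_0-\ln\rho-\frac{C\rho\eps}\beta\ge S_0-\ln\rho-\frac1{4\rho^2}.$$
Apply Lemma \ref{cube} with $R=\rho+1/\rho$. Then $\ln R\ge\ln\rho+\frac1{2\rho^2}$ and $e^{R^2/2}\le C/\eps$, so $\delta(L)+\ln n\ge c'\,n\eps\rho^{-3}=c'C_1\delta_0$, with $c'$ independent of $C_1$. For large $C_1$ this gives $\delta(\varphi)=\delta(L)>\delta_0$. By (\ref{Dbeta}),
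$$D(\varphi)<C_1C_2\,\rho^6\,\frac{\delta_0}n\le C\,\frac{\delta_0}n\ln^3\frac n{\delta_0}.$$

Finally we mollify $\psi$ with an even kernel. The lower bound on $\det\nabla^2\psi$ persists, because $\det^{1/n}$ is concave. The other terms of (\ref{D}), and $\delta$, converge as the scale tends to $0$. So both inequalities hold for a smooth even $\psi$.
\end{proof}

\end{document}
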